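\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\sol}{\mathfrak{sol}_2}
\newcommand{\cdga}{\ensuremath{\mathsf{cdga}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Higher rank resonance by elementary means]
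{Flat connections and higher rank resonance by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a commutative differential graded algebra with zero
differential, whose first resonance variety is a finite union of linear
subspaces. M\u{a}cinic, Papadima, Popescu, and Suciu showed that these
subspaces determine the flat $\slt$- and $\sol$-connections on $A$, together
with their resonance in any finite-dimensional representation. We deduce
this structure theorem from the position of a single subspace between the
coboundaries and the cocycles. The eigenvalue criterion on which the
original proof rests is no longer needed; we prove it separately, for
arbitrary differential, from one exact sequence. We also give a direct
proof of the accompanying tangent cone theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Flat connections}
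Near the trivial representation, the representation variety of a
fundamental group can often be read off from an algebraic model of the
space \cite{DPS, DP}. The model is a commutative differential graded algebra
(a \cdga) $A=(A^\bullet,d)$, and the role of representations is played by
flat connections with values in a Lie algebra $\g$. These are the tensors
$\omega=\sum_i a_i\otimes g_i\in A^1\otimes\g$ such that
\begin{equation}\label{eq:mc}
\sum_i da_i\otimes g_i+\sum_{i<j}a_ia_j\otimes[g_i,g_j]=0 .
\end{equation}
We write $\F(A,\g)$ for the set of solutions. It contains the set
$\F^1(A,\g)$ of \emph{essentially rank one} connections $\eta\otimes g$,
where $d\eta=0$.

\subsection{Resonance varieties}
Fix a representation $\theta\colon\g\to\gl(V)$. A flat connection $\omega$
defines a differential on $A\otimes V$,
\[
d_\omega(\alpha\otimes v)=d\alpha\otimes v+\sum_i a_i\alpha\otimes\theta(g_i)v ,
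\]
and the \emph{resonance varieties} record the jumps of its cohomology:
\[
\RR^i_r(A,\theta)=\{\omega\in\F(A,\g)\mid \dim H^i(A\otimes V,d_\omega)\ge r\}.
\]
In rank one, that is, for $\g=V=\C$ and $\theta=\id$, a flat connection is
a cocycle $a\in A^1$, the differential is $d_a\alpha=d\alpha+a\alpha$,
and $\theta$ is dropped from the notation. Finally, $\Pi(A,\theta)$ is the
set of tensors $\eta\otimes g$ with $d\eta=0$ and $\det\theta(g)=0$.

\subsection{Overview of results}
M\u{a}cinic, Papadima, Popescu, and Suciu \cite{MPPS} studied how much of
higher rank resonance is dictated by rank one. Our main purpose is to give
a simpler proof of their structure theorem for algebras with linear
resonance, Theorem \ref{thm:linear} below. We also reprove the two general
results that lead up to it in their paper, Theorems \ref{thm:tc} and
\ref{thm:eigen}. Their translation of these notions into the language of
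holonomy Lie algebras is neither used nor revisited.

The three proofs can be read independently, and none relies on a result
from \cite{MPPS}. Theorems \ref{thm:tc}(1), \ref{thm:eigen},
and \ref{thm:linear} are proved from the definitions. Theorem
\ref{thm:tc}(2), whose hypothesis involves a space, uses one cited result,
which is stated as Theorem \ref{thm:dp}.

\subsection{Tangent cones}
The first theorem compares $A$ with its cohomology algebra $H^\bullet(A)$,
taken with zero differential. The terminology is recalled in
\S\ref{sect:tc}.

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{MPPS}}]\label{thm:tc}
Let $A$ be a $q$-finite \cdga, let $i\le q$, and let $r\ge0$.
\begin{enumerate}
\item $\TC_0(\RR^i_r(A))\subseteq\RR^i_r(H^\bullet(A))$.
\item If $A$ has positive weights and is a $q$-model of a $q$-finite
space, then $\RR^i_r(A)\subseteq\RR^i_r(H^\bullet(A))$.
\end{enumerate}
\end{theorem}

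In \cite{MPPS}, part (1) also assumes that $A$ models a space, and part (2)
has additional rationality hypotheses. The proof there combines four
results: the comparison of germs and the linearity theorem from
\cite[Theorems B and C]{DP}, a finite approximation theorem for
CW-complexes, and Libgober's tangent cone inclusion \cite{Li}. We retain
only the first of these, and only for part (2).

The extra generality is not claimed as new. The space was removed from
part (1) by Budur and Rubi\'o \cite{BR}, for finite-type algebras and by
deformation theory, and by Suciu \cite{Su26} in general. Budur and Wang
\cite{BW} proved linearity at the origin for finite models without
rationality assumptions, by an Ax--Lindemann argument.

\subsection{Essentially rank $1$ flat connections}
The second theorem is an eigenvalue criterion for resonance. It holds in
every degree and requires no finiteness assumption on $A$ or $\g$.

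\begin{theorem}[{\cite[Theorem 1.2]{MPPS}}]\label{thm:eigen}
Let $\eta\in A^1$ be a cocycle, and let $g\in\g$. Then
\[
\eta\otimes g\in\RR^k_1(A,\theta)\iff
\lambda\eta\in\RR^k_1(A)\text{ for some eigenvalue $\lambda$ of $\theta(g)$.}
\]
In particular, $\Pi(A,\theta)\subseteq\RR^k_1(A,\theta)$ whenever
$H^k(A)\ne0$.
\end{theorem}

The original proof is a chase of cocycles through a Jordan block, using
the graded Leibniz rule. As explained in \cite[Remark 3.6]{MPPS}, the
natural spectral sequence need not degenerate, and so it gives only one
implication. In \S\ref{sect:rk1} we obtain both implications at once,
from the fact that an operator is injective, or surjective, exactly when
its powers are.

\subsection{Linear resonance}
For a linear subspace $C\subseteq A^1$, let $A_C$ be the sub-\cdga\
$\C\oplus C\oplus A^2$ of $A/A^{>2}$. Let $\sol$ be the Borel subalgebra
of upper triangular matrices in $\slt$.

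\begin{theorem}[{\cite[Theorem 1.4]{MPPS}}]\label{thm:linear}
Let $A$ be $1$-finite, and assume that $\RR^1_1(A)$ is the union of a
finite family $\cC$ of linear subspaces. For every finite-dimensional
Lie algebra $\g$, the sets $\F(A_C,\g)$ are Zariski closed in $\F(A,\g)$,
and
\begin{equation}\label{eq:flat}
\F(A,\g)\supseteq\F^1(A,\g)\cup\bigcup_{0\ne C\in\cC}\F(A_C,\g).
\end{equation}
If in addition $d=0$, $A^1\ne0$, and $\g$ is $\slt$ or $\sol$, then
\eqref{eq:flat} is an equality, and every $\theta$ satisfies
\begin{equation}\label{eq:res}
\RR^1_1(A,\theta)=\Pi(A,\theta)\cup\bigcup_{0\ne C\in\cC}\F(A_C,\g).
\end{equation}
\end{theorem}

In \cite{MPPS}, both inclusions in \eqref{eq:res} depend on the eigenvalue
criterion. Our proof, in \S\ref{sect:lin}, involves no eigenvalues, Jordan
blocks, or exact sequences. If $U\subseteq A^1$ is spanned by the
coefficients of a flat connection, then $U\otimes V$ lies between the
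coboundaries and the cocycles. Either it is larger than the space of
coboundaries, and the connection is resonant, or the cohomology is a
direct sum of copies of the rank one cohomology.

\subsection{Notations and conventions}
The ground field is $\C$, and varieties are reduced. Every \cdga\ is
connected, meaning that $A^0=\C$; thus $H^1(A)$ is the space of cocycles in
$A^1$. We call $A$ \emph{$q$-finite} ($q\ge 1$) if $\dim A^j<\infty$ for
$j\le q$. As in \cite{MPPS}, the space $V$ is always non-zero and
finite-dimensional.

\section{Tangent cones to resonance varieties}\label{sect:tc}

\subsection{Initial forms of minors}
The \emph{initial form} of a non-zero polynomial is its non-zero
homogeneous part of least degree. The tangent cone $\TC_0(W)$ of an affine
variety $W$ is the common zero set of the initial forms of the
polynomials vanishing on $W$. The following is a first-order argument in
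the spirit of \cite{Li}, applied directly to $A$.

\begin{proof}[Proof of Theorem \ref{thm:tc}(1)]
Let $u\in H^1(A)$ lie outside $\RR^i_r(H^\bullet(A))$. For $j=i-1$ and
$j=i$, let $m_j$ be the rank of $d\colon A^j\to A^{j+1}$, and let $s_j$
be the rank of multiplication by $u$ from $H^j(A)$ to $H^{j+1}(A)$.
Choose $x_1,\dots,x_{m_j}\in A^j$ whose differentials are independent,
and cocycles $z_1,\dots,z_{s_j}\in A^j$ whose products with $u$ are
independent in cohomology. The vectors $dx_\mu$ and $uz_\nu$ are then
jointly independent, so some linear map
$\ell\colon A^{j+1}\to\C^{m_j+s_j}$ takes them to the standard basis.
Define a polynomial on $H^1(A)$ by
\[
f_j(a)=\det\big(\ell(d_ax_\mu),\ \ell(d_az_\nu)\big)
      =\det\big(\ell(dx_\mu+ax_\mu),\ \ell(az_\nu)\big),
\]
an empty determinant being $1$. Its initial form is
$\det(\ell(dx_\mu),\ell(az_\nu))$, which has the value $1$ at $a=u$.

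If $f_j(a)\ne0$, then $d_a$ has rank at least $m_j+s_j$ on $A^j$. Hence,
if $f_{i-1}(a)f_i(a)\ne0$, then
\begin{align*}
\dim H^i(A,d_a)&\le(\dim A^i-m_{i-1}-m_i)-s_{i-1}-s_i\\
&=\dim H^i(H^\bullet(A),d_u)<r.
\end{align*}
So $f_{i-1}f_i$ vanishes on $\RR^i_r(A)$, while its initial form does not
vanish at $u$.
\end{proof}

\subsection{Models and weights}
A connected CW-complex $X$ is \emph{$q$-finite} if, up to homotopy, its
$q$-skeleton is finite. We call $A$ a \emph{$q$-model} of $X$ if $A$ is
joined to Sullivan's algebra of forms on $X$ by a zig-zag of morphisms
that are bijective on $H^{\le q}$ and injective on $H^{q+1}$. This
identifies $H^1(A)$ with $\Hom(H_1(X,\Z),\C)$, and so gives a map
\[
\exp\colon H^1(A)\to\Hom(H_1(X,\Z),\C^\times).
\]
The target has coordinate ring $\C[H_1(X,\Z)]$. For $X$ $q$-finite and
$i\le q$, the characters $\rho$ with $\dim H^i(X,\C_\rho)\ge r$ form a
Zariski closed subset $\VV^i_r(X)$. We need the rank one case of a theorem
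of Dimca and Papadima.

\begin{theorem}[{\cite[Theorem B(2)]{DP}}]\label{thm:dp}
Let $A$ be a $q$-finite $q$-model of a $q$-finite space $X$. Fix $i\le q$
and $r\ge0$. For all $a\in H^1(A)$ sufficiently close to $0$, we have
$a\in\RR^i_r(A)$ if and only if $\exp(a)\in\VV^i_r(X)$.
\end{theorem}

We say that $A$ has \emph{positive weights} if it carries a second grading,
$A^i=\bigoplus_{j\in\Z}A^i_j$, which is additive under products, preserved
by $d$, and such that $A^1_j=0$ for $j\le0$. The use of weights below comes
from \cite{DP}, and the grouping of exponential terms from
\cite[Lemma 4.3]{DPS}. We begin with a classical fact.

\begin{lemma}\label{lem:exp}
The functions $e^{p(t)}$, with $p\in t\C[t]$, are linearly independent
over $\C[t]$.
\end{lemma}

\begin{proof}
Take a shortest relation $\sum_{m=1}^n h_me^{p_m}=0$ with non-zero
polynomial coefficients; then $n\ge2$. Divide by $e^{p_n}$ and
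differentiate $1+\deg h_n$ times. The last term disappears. The others
survive, since $(he^p)'=(h'+p'h)e^p$ is non-zero when $h\ne0$ and $p$ is
not constant. This gives a shorter relation, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tc}(2)]
Let $A$ be a $q$-model of the $q$-finite space $X$. Let $a\in\RR^i_r(A)$
have weight components $a_j$, and put $a(t)=\sum_{j>0}t^ja_j$. For
$t\ne0$, multiplication by $t^j$ in weight $j$ is an automorphism of $A$,
so $a(t)\in\RR^i_r(A)$. By Theorem \ref{thm:dp},
$\exp(a(t))\in\VV^i_r(X)$ for small $t\ne0$.

Let $f=\sum_\gamma c_\gamma\gamma\in\C[H_1(X,\Z)]$ vanish on
$\VV^i_r(X)$, and set $p_\gamma(t)=\langle a(t),\gamma\rangle\in t\C[t]$.
The entire function $\sum_\gamma c_\gamma e^{p_\gamma(t)}$ vanishes for
small $t\ne0$, hence identically. By Lemma \ref{lem:exp},
$\sum_{p_\gamma=p}c_\gamma=0$ for each polynomial $p$. As $a=a(1)$, we get
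\[
f(\exp(sa))=\sum_p\Big(\sum_{p_\gamma=p}c_\gamma\Big)e^{sp(1)}=0
\qquad\text{for all }s\in\C.
\]
Thus $\exp(sa)\in\VV^i_r(X)$ for all $s$, and Theorem \ref{thm:dp} gives
$sa\in\RR^i_r(A)$ for small $s$. Consequently, if a polynomial vanishes on
$\RR^i_r(A)$, all its homogeneous parts vanish at $a$. So
$a\in\TC_0(\RR^i_r(A))$, and part (1) applies.
\end{proof}

Some topological input is unavoidable in part (2), since positive weights
alone are not enough; compare \cite[Problem 3.4]{Su16}.

\begin{example}
Let $A^1$ have basis $x,y,u,v$, let $A^2$ have basis $e,f,h$, and let
$A^{>2}=0$. Set
\[
xu=e,\quad xv=yu=f,\quad xy=h,\quad yv=uv=0,
\]
with $dv=e$ and $dx=dy=du=0$. Give $x,u$ weight $1$, give $y,v,e$ weight
$2$, and give $f,h$ weight $3$. For $a=x+y$ we have $d_a(u-v)=0$, so
$a\in\RR^1_1(A)$. In cohomology, however, $a$ multiplies the basis
$x,y,u$ to $-h,h,f$. The kernel is $\C a$, and so
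$a\notin\RR^1_1(H^\bullet(A))$.
\end{example}

\section{Essentially rank $1$ flat connections}\label{sect:rk1}

We treat the eigenvalue as a variable. The resulting complex is a
polynomial version of the thickened complex of Budur, Liu, and Wang
\cite{BLW}, and the exact sequence below is the analogue of Milnor's
sequence for an infinite cyclic cover \cite{Mi}.

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
Consider the complex of free $\C[t]$-modules $K=(A\otimes\C[t],\,d+t\eta)$.
Let $t$ act on $V$ as $\theta(g)$. Then
\[
(A\otimes V,d_{\eta\otimes g})=K\otimes_{\C[t]}V
\qquad\text{and}\qquad
(A,d_{\lambda\eta})=K/(t-\lambda)K.
\]
The module $V$ is a direct sum of modules $\C[t]/(t-\lambda)^n$ with
$n\ge1$, and the numbers $\lambda$ that occur are exactly the eigenvalues
of $\theta(g)$. It therefore suffices to show that the vanishing of
$H^k(K/(t-\lambda)^nK)$ does not depend on $n\ge1$.

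For $p=(t-\lambda)^n$, the exact sequence
$0\to K\xrightarrow{p}K\to K/pK\to0$ yields
\[
0\to\coker\big(p|_{H^k(K)}\big)\to H^k(K/pK)\to
\ker\big(p|_{H^{k+1}(K)}\big)\to0.
\]
Thus $H^k(K/pK)=0$ if and only if $(t-\lambda)^n$ is surjective on
$H^k(K)$ and injective on $H^{k+1}(K)$. Each of these conditions holds for
$(t-\lambda)^n$ if and only if it holds for $t-\lambda$. This proves the
equivalence.

For the last assertion, take $\lambda=0$, and note that $0\in\RR^k_1(A)$
means $H^k(A)\ne0$.
\end{proof}

\section{Algebras with linear resonance}\label{sect:lin}

\subsection{The span of a connection}
For $\omega\in A^1\otimes\g$, let $U_\omega$ be the smallest subspace of
$A^1$ with $\omega\in U_\omega\otimes\g$. If $\omega=\sum_ia_i\otimes g_i$
and the $g_i$ form a basis of $\g$, then $U_\omega$ is the span of the
$a_i$. Put
\[
\F_\RR=\{\omega\in\F(A,\g)\mid U_\omega\subseteq\RR^1_1(A)\}.
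\]
The next statement assumes neither linearity nor finiteness.

\begin{prop}\label{prop:span}
Suppose $d=0$, $A^1\ne0$, and $\g$ is $\slt$ or $\sol$. Then
\[
\F(A,\g)=\F^1(A,\g)\cup\F_\RR
\qquad\text{and}\qquad
\RR^1_1(A,\theta)=\Pi(A,\theta)\cup\F_\RR .
\]
\end{prop}

\begin{proof}
All five sets consist of flat connections, and all contain $0$, because
$A^1\ne0$. So let $\omega=\sum_ia_i\otimes g_i$ be a non-zero flat
connection, and put $U=U_\omega$. Here we take for $(g_i)$ the standard
basis $H,X,Y$ of $\slt$, or $H,X$ of $\sol$. The brackets $[g_i,g_j]$
with $i<j$ are $2X,-2Y,H$ in the first case and $2X$ in the second. They
are linearly independent, so \eqref{eq:mc} says that $U\cdot U=0$. Hence
\begin{equation}\label{eq:between}
d_\omega(A^0\otimes V)\ \subseteq\ U\otimes V\ \subseteq\ \ker d_\omega .
\end{equation}
If the first inclusion is strict, then $\omega\in\RR^1_1(A,\theta)$.

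\emph{Suppose $\dim U\ge2$.} The first inclusion is strict, since its left
side has dimension at most $\dim V$. Likewise, for $0\ne a\in U$ we have
$d_a(A^0)=\C a\subsetneq U\subseteq\ker d_a$, so $a\in\RR^1_1(A)$. Thus
$\omega$ lies in both $\RR^1_1(A,\theta)$ and $\F_\RR$.

\emph{Suppose $\dim U=1$.} Then $\omega=\eta\otimes g\in\F^1(A,\g)$, with
$g$ unique up to a non-zero scalar, and
$d_\omega=d_\eta\otimes\theta(g)$. If $\theta(g)$ is singular, then
$\omega\in\Pi(A,\theta)$. Also $\omega\in\RR^1_1(A,\theta)$, because the
first inclusion in \eqref{eq:between} reads
$\eta\otimes\theta(g)V\subsetneq\eta\otimes V$. If $\theta(g)$ is
invertible, then $\omega\notin\Pi(A,\theta)$, and $d_\omega$ has the same
kernel and image as $d_\eta\otimes\id_V$. Therefore
\[
H^1(A\otimes V,d_\omega)=H^1(A,d_\eta)\otimes V .
\]
This is non-zero exactly when $\eta\in\RR^1_1(A)$. Since $d=0$, the set
$\RR^1_1(A)$ is closed under scalar multiplication, so the last condition
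means that $\omega\in\F_\RR$.

In every case, $\omega$ lies on both sides of the first equality, and it
lies on one side of the second if and only if it lies on the other.
\end{proof}

\subsection{The structure theorem}
Linearity of $\RR^1_1(A)$ serves only to identify $\F_\RR$.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Equation \eqref{eq:mc} takes place in $A^2\otimes\g$, so
\[
\F(A_C,\g)=\F(A,\g)\cap(C\otimes\g)
=\{\omega\in\F(A,\g)\mid U_\omega\subseteq C\}.
\]
This is a linear section of $\F(A,\g)$, which gives both closedness and
\eqref{eq:flat}. A complex vector space is not a finite union of proper
subspaces, so $U_\omega\subseteq\RR^1_1(A)$ if and only if
$U_\omega\subseteq C$ for some $C\in\cC$. Thus
$\F_\RR=\bigcup_{C\in\cC}\F(A_C,\g)$, and Proposition \ref{prop:span}
gives the two equalities. The subspace $C=0$ may be omitted: it contributes
only the connection $0$, which already lies in
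$\Pi(A,\theta)\subseteq\F^1(A,\g)$.
\end{proof}

\begin{remark}
The identity $U\cdot U=0$ and the dimension count for $\dim U\ge2$ are
taken from \cite[\S5]{MPPS}. The simplification lies in the case
$\dim U=1$. There, as in the later paper \cite{PS}, this case is settled
by the general eigenvalue criterion. Here it follows from
\eqref{eq:between} and the factorization
$d_\omega=d_\eta\otimes\theta(g)$.
\end{remark}

\end{document}
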